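\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\bi}{{\overline{\imath}}}
\newcommand{\bj}{{\overline{\jmath}}}
\newcommand{\bo}{{\overline o}}
\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\diam}{diam}

\title{Dynamical covering sets in self-similar sets:\\ a short proof by covering a factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

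\begin{document}

\frenchspacing
\maketitle

\begin{abstract}
  B\'ar\'any, Koivusalo and Troscheit found the Hausdorff dimension of the set of points of a
  self-similar set that are covered infinitely often by shrinking cylinders along a typical orbit,
  together with the thresholds for full measure and for complete covering. We give a short,
  elementary proof of their theorem under the same hypotheses. We sort words of a fixed length into
  bins, and show by a union bound that every infinite sequence of bins is realised by a covered
  point. This gives the sharp lower bound for all shrinking rates at once. The proof needs no random
  measure, martingale, second moment, energy estimate or mass transference principle.
\end{abstract}

\section{Introduction}

A finite family of contracting similarities $f_1,\dots,f_N$ of $\bbR^d$ determines a
\emph{self-similar set}, the unique non-empty compact set $\Lambda$ with
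$\Lambda=\bigcup_i f_i(\Lambda)$, see Hutchinson \cite{Hut81}. When the pieces $f_i(\Lambda)$ are
separated, the inverses of the maps $f_i$ fit together to an expanding map $T$ of $\Lambda$, which
is modelled by the shift on $N$ symbols.

The \emph{shrinking target problem} of Hill and Velani \cite{HV95} fixes a sequence of small sets
and asks which orbits enter them infinitely often. The \emph{dynamical covering problem} reverses
the roles. One fixes a typical orbit and asks for the size of
\[
  \limsup_{k\to\infty}B(T^kx_0,r_k).
\]
With independent centres in place of an orbit, this question goes back to Dvoretzky \cite{Dvo56};
see \cite{Seu18,EP18,JMS25,Dav25b,AM26} for centres drawn from singular measures. For orbits, the
dimension was computed by Fan, Schmeling and Troubetzkoy \cite{FST13} for the doubling map and by
Liao and Seuret \cite{LS13} for expanding Markov maps, using mass transference. Further classes of
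systems are treated in \cite{PR17,HLX22,Dav25a}.

B\'ar\'any, Koivusalo and Troscheit \cite{BKT25} replaced the balls by cylinders of prescribed
length in a self-similar set with unequal contraction ratios. The diameter of a target then depends
on its centre. They showed that one pressure formula gives the dimension for every shrinking rate.
Their lower bound is proved separately in several ranges of the rate. For quickly shrinking targets
it requires a random Cantor set, a family of $L^2$-martingales defining a measure on that set, large
deviation bounds, an energy estimate and a zero-one law. We know of no other proof in the
literature.

In this article we obtain the lower bound, in all ranges, from the easiest argument in the subject:
the union bound showing that large targets cover everything. Targets too small to cover the symbolic
space may still cover a \emph{factor} of it, and a set that maps onto a large factor must have large
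dimension.

\subsection{Main result}\label{sec:main}

We follow the notation of \cite{BKT25}. Let $N\ge2$ and let $f_1,\dots,f_N$ be similarities of
$\bbR^d$ with ratios $\lambda_i\in(0,1)$. We assume the \emph{open set condition}: for some
non-empty bounded open set $U$, the sets $f_i(U)$ are pairwise disjoint subsets of $U$. The number
$s_0=\dimh\Lambda$ is then determined by $\sum_i\lambda_i^{s_0}=1$. Fix a probability vector
$p=(p_1,\dots,p_N)$ with positive entries, and put $\lambda_{\min}=\min_i\lambda_i$ and
$p_{\min}=\min_ip_i$.

Let $\Sigma=\{1,\dots,N\}^\bbN$, with shift $\sigma$ and Bernoulli measure $\bbP_p$, and let
$\Sigma_n=\{1,\dots,N\}^n$. The prefix of length $n$ of $\bi$ is $\bi|_n$. For a word
$\bi=i_1\cdots i_n$, the cylinder $[\bi]$ consists of the sequences starting with $\bi$, and
\[
  f_\bi=f_{i_1}\circ\dots\circ f_{i_n},\qquad \lambda_\bi=\lambda_{i_1}\cdots\lambda_{i_n},\qquad
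  p_\bi=p_{i_1}\cdots p_{i_n}.
\]
The \emph{mass} of a set $F\subset\Sigma_n$ is $p(F)=\sum_{\bi\in F}p_\bi$. The map
$\pi(\bi)=\lim_nf_{\bi|_n}(0)$ sends $\Sigma$ onto $\Lambda$, and we call the elements of
$\pi^{-1}(x)$ the \emph{codings} of $x$.

\begin{definition}
  For $\bo\in\Sigma$ and $\ell\colon\bbN\to\bbN$, put
  \[
    E(\bo,\ell)=\limsup_{k\to\infty}\,\bigl[(\sigma^k\bo)|_{\ell(k)}\bigr]\subset\Sigma.
  \]
  The \textbf{dynamical covering set} is $R(\bo,\ell)=\pi(E(\bo,\ell))$. We abbreviate these sets to
  $E$ and $R$.
\end{definition}

Throughout, $\ell$ is non-decreasing and, for some $\alpha\in(0,\infty)$,
\begin{equation}\label{eq:ell}
  \liminf_{k\to\infty}\frac{\ell(k)}{\log k}=\frac1\alpha.
\end{equation}
Define
\[
  Z(t,q)=\sum_{i=1}^N\lambda_i^t(p_ie^\alpha)^q .
\]
As a function of $t\in\bbR$, this decreases strictly from $\infty$ to $0$. The \emph{pressure}
$P_\alpha(q)$ is the unique $t$ with $Z(t,q)=1$. It is continuous in $q$ by the implicit function
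theorem. Finally, put
\[
  \alpha_1=-\sum_{i=1}^N\lambda_i^{s_0}\log p_i\qquad\text{and}\qquad\alpha_2=-\log p_{\min}.
\]
Our aim is to prove the following theorem, which is \cite[Theorem~1.1]{BKT25}.

\begin{theorem}\label{thm:main}
  Under the assumptions above, the following hold for $\bbP_p$-almost every $\bo$.
  \begin{enumerate}[(a)]
    \item $\dimh R(\bo,\ell)=s(\alpha):=\inf_{q\in[0,1]}P_\alpha(q)$.
    \item If $\alpha_1<\alpha<\alpha_2$, then $\cH^{s_0}(R(\bo,\ell))=\cH^{s_0}(\Lambda)$ and
      $R(\bo,\ell)\ne\Lambda$.
    \item If $\alpha>\alpha_2$, then $R(\bo,\ell)=\Lambda$.
  \end{enumerate}
\end{theorem}

With little extra work we also recover the companion result on the uncovered points,
\cite[Theorem~1.2]{BKT25}.

\begin{theorem}\label{thm:comp}
  If $\alpha<\alpha_2$, then for $\bbP_p$-almost every $\bo$,
  \[
    \dimh(\Lambda\setminus R(\bo,\ell))=t(\alpha):=\inf_{q<0}P_\alpha(q).
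  \]
  If $\alpha<\alpha_1$, then moreover $\cH^{s_0}(\Lambda\setminus R(\bo,\ell))=\cH^{s_0}(\Lambda)$
  almost surely.
\end{theorem}

For $\alpha>\alpha_2$ the complement is empty by Theorem~\ref{thm:main}(c). The statement in
\cite{BKT25} also allows $\alpha=\alpha_2$, but at that value the formula for the complement can
fail, see Remark~\ref{rem:endpoint}. Theorem~\ref{thm:main}(a) has no exceptional values of
$\alpha$.

\subsection{Discussion of the method for different values of
\texorpdfstring{$\alpha$}{alpha}}\label{sec:discuss}

The idea is already visible when $\Lambda$ is the unit square, cut into four equal squares of
probability $1/4$. Let $\alpha$ be slightly larger than $\log2$. At suitable levels $n$ the orbit
supplies about $e^{\alpha n}$ squares of side $2^{-n}$. These are far too few to cover $\Lambda$,
but they are enough to put a square in each of the $2^n$ columns. The same happens inside every
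dyadic square. Hence $R$ meets every vertical line through $\Lambda$, and so $\dimh R\ge1$. This is
sharp as $\alpha\downarrow\log2$.

A general self-similar set has no columns, but an arbitrary grouping of words serves equally well.
For a probability vector $\nu$, write
\begin{equation}\label{eq:hchiD}
  h(\nu)=-\sum_i\nu_i\log\nu_i,\quad \chi(\nu)=-\sum_i\nu_i\log\lambda_i,\quad
  D(\nu)=-\sum_i\nu_i\log(p_ie^\alpha),
\end{equation}
and let $D^+=\max\{D,0\}$. There are about $e^{mh}$ words of length $m$ with letter frequencies
$\nu$. Each has ratio about $e^{-m\chi}$ and mass about $e^{-m(\alpha+D)}$. We sort them into bins
of about $e^{mD^+}$ words, so that each bin has mass above $e^{-\alpha m}$. The bins play the part
of the columns, and lead to
\[
  \dimh R\ge\frac{h(\nu)-D(\nu)^+}{\chi(\nu)}.
\]
For a suitable $\nu$ the right-hand side is $s(\alpha)$. The phases described in \cite{BKT25} differ
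only in the size of the bins. If the minimum defining $s(\alpha)$ is attained at some $q<1$, then
$D\le0$ and the bins have bounded size. If it is attained at $q=1$, which is the range where
\cite{BKT25} uses martingales, then $D\ge0$ and the bins may be exponentially large. The proof does
not need to distinguish these cases.

Several ingredients come from earlier work. From \cite{BKT25} we take the first moment approach to
the upper bounds, the use of disjoint stretches of $\bo$, the probability vector in
Lemma~\ref{lem:tilt}, and the use of Bernoulli measures on the complement. Their proof of
Theorem~\ref{thm:main}(c) is a union bound, in the tradition of \cite{Dvo56}, and
Proposition~\ref{prop:fibres} extends it. Bounding the dimension of a limsup set by showing that it
hits many test sets is a known strategy. See Khoshnevisan, Peres and Xiao \cite{KPX00}, where the
test sets are random, and \cite{HLX22,JMS25} for hitting results on covering sets. Our nested choice
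of words is a form of the Baire category argument of \cite{KPX00}. Ekstr\"om, J\"arvenp\"a\"a,
J\"arvenp\"a\"a and Suomala \cite{EJJS18} project a random limsup set of rectangles to a factor of a
product space in proving their lower bound. Passing to words with fixed letter frequencies is a
standard way to equalise contraction ratios, see Peres and Shmerkin \cite{PS09}, and sorting such
words into bins is familiar from information theory \cite{CK11}. What we add is the observation that
bins create a factor which is covered completely and which carries the whole dimension.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} collects three elementary lemmas, and Section~\ref{sec:upper} proves the
upper bounds. The new argument is in Section~\ref{sec:lower}. Section~\ref{sec:complement} finds
uncovered points, and Section~\ref{sec:complete} assembles the proofs. Apart from textbook facts,
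the only result we quote is a theorem of Schief, and it is used only for Theorem~\ref{thm:comp}.

\section{Preliminaries and the study of the pressure}\label{sec:prelim}

We begin by counting targets. Let
\[
  K_n=\#\{k\ge1:\ell(k)\le n\}\qquad\text{and}\qquad L_n=\lfloor K_n/n\rfloor .
\]
Since $\ell$ is non-decreasing, $\ell(k)\le n$ holds exactly when $k\le K_n$.

\begin{lemma}\label{lem:growth}
  For every integer $m\ge1$,
  \[
    \limsup_{n\to\infty}\frac{\log K_n}{n}=\limsup_{n\to\infty}\frac{\log L_{mn}}{mn}=\alpha .
  \]
\end{lemma}

\begin{proof}
  We have $K_n\to\infty$ and $\ell(K_n)\le n$, so both upper limits are at most $\alpha$ by
  \eqref{eq:ell}. Conversely, let $k\to\infty$ along a sequence with $(\log k)/\ell(k)\to\alpha$,
  and put $n=\lceil\ell(k)/m\rceil$. Then $K_{mn}\ge k=e^{\alpha mn+o(n)}$. As $\alpha>0$, it
  follows that $L_{mn}\ge e^{\alpha mn+o(n)}$ along this sequence.
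\end{proof}

Consider the random subsets of $\Sigma_n$
\[
  V_n=\{(\sigma^k\bo)|_n:\ell(k)=n\}\qquad\text{and}\qquad
  W_n=\{(\sigma^k\bo)|_n:k=n,2n,\dots,L_nn\}.
\]
Every time $k$ used in $W_n$ satisfies $k\ge n$ and $\ell(k)\le n$. Therefore
\begin{equation}\label{eq:sandwich}
  \{\bi:\bi|_n\in W_n\text{ for infinitely many }n\}\subset E
  =\{\bi:\bi|_n\in V_n\text{ for infinitely many }n\}.
\end{equation}
At most $K_n$ times are used in $V_n$. The $L_n$ words listed in $W_n$ occupy disjoint stretches of
$\bo$, so they are independent. Thus, for $\bi\in\Sigma_n$ and $F\subset\Sigma_n$,
\begin{align}
  \bbP_p(\bi\in V_n)&\le K_np_\bi,\label{eq:hit}\\
  \bbP_p(W_n\cap F=\emptyset)&=(1-p(F))^{L_n}\le e^{-L_np(F)}.\label{eq:miss}
\end{align}
We use nothing else about the law of $\bo$.

The open set condition enters through the usual volume argument of \cite{Hut81}. For $0<r<1$, let
$\Gamma_r$ be the set of words $\bi$ such that $\lambda_\bi\le r$ while every proper prefix of $\bi$
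has ratio greater than $r$. Each sequence in $\Sigma$ has exactly one prefix in $\Gamma_r$.

\begin{lemma}\label{lem:osc}
  There is a constant $C$ such that, for every $0<r<1$, a ball of radius at most $r$ meets
  $f_\bi(\Lambda)$ for at most $C$ words $\bi\in\Gamma_r$. In particular, no point has more than $C$
  codings.
\end{lemma}

\begin{proof}
  No word of $\Gamma_r$ is a prefix of another, so the sets $f_\bi(U)$, $\bi\in\Gamma_r$, are
  disjoint. Each has volume at least $(\lambda_{\min}r)^d\operatorname{vol}(U)$. Every $f_i$ maps
  $\overline U$ into itself, so $\Lambda\subset\overline U$. Hence, if $f_\bi(\Lambda)$ meets the
  ball, then $f_\bi(U)$ lies in the concentric closed ball of radius $(1+\diam U)r$. Comparing
  volumes gives $C$. Finally, $C+1$ codings of one point would have distinct prefixes in $\Gamma_r$
  for small $r$, which is impossible.
\end{proof}

The next lemma is all that we need about the pressure. Recall the notation \eqref{eq:hchiD}.

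\begin{lemma}\label{lem:tilt}
  Suppose that $P_\alpha$ attains its minimum $s$ over an interval $I$ at $q\in I$. Then the
  probability vector $\nu_i=\lambda_i^s(p_ie^\alpha)^q$ satisfies
  \[
    h(\nu)=s\chi(\nu)+\sup_{q'\in I}q'D(\nu).
  \]
\end{lemma}

\begin{proof}
  Expanding $\log\nu_i$ gives $h(\nu)=s\chi(\nu)+qD(\nu)$. For $q'\in I$ we have
  $s\le P_\alpha(q')$, and so $Z(s,q')\ge1=Z(s,q)$. Thus $Z(s,\cdot)$ is minimal over $I$ at $q$,
  where its derivative is $-D(\nu)$. It follows that $(q'-q)D(\nu)\le0$ for every $q'\in I$.
\end{proof}

We also note that $s(\alpha)>0$. Indeed, $Z(0,0)=N>1$, and $Z(0,q)\ge e^{\alpha q}>1$ for
$0<q\le1$. So the continuous function $P_\alpha$ is positive on $[0,1]$.

\section{Upper bounds}\label{sec:upper}

\subsection{The dynamical covering set}

\begin{proposition}\label{prop:upper}
  If $t>0$ and $Z(t,q)<1$ for some $q\in[0,1]$, then $\cH^t(R)=0$ almost surely.
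\end{proposition}

\begin{proof}
  By \eqref{eq:hit}, the inequality $\min\{1,x\}\le x^q$ and Lemma~\ref{lem:growth},
  \[
    \bbE\sum_{n\ge1}\sum_{\bi\in V_n}\lambda_\bi^t
    \le\sum_{n\ge1}\sum_{\bi\in\Sigma_n}\lambda_\bi^t(K_np_\bi)^q
    =\sum_{n\ge1}(K_ne^{-\alpha n})^qZ(t,q)^n<\infty .
  \]
  So the series on the left converges almost surely. By \eqref{eq:sandwich}, for every $k$ the sets
  $f_\bi(\Lambda)$ with $\bi\in\bigcup_{n\ge k}V_n$ cover $R$. Their diameters are
  $\lambda_\bi\diam\Lambda$, and the claim follows on letting $k\to\infty$.
\end{proof}

\subsection{The complement}

\begin{proposition}\label{prop:uppercomp}
  If $t>0$ and $Z(t,q)<1$ for some $q<0$, then $\cH^t(\Lambda\setminus R)=0$ almost surely.
\end{proposition}

\begin{proof}
  Let $S_n=\sum_{\bi\in\Sigma_n\setminus W_n}\lambda_\bi^t$, and choose $c$ with $e^{-x}\le cx^q$
  for all $x>0$. Whenever $L_n\ge1$, \eqref{eq:miss} gives
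  \[
    \bbE S_n\le c\sum_{\bi\in\Sigma_n}\lambda_\bi^t(L_np_\bi)^q=c\,(L_ne^{-\alpha n})^qZ(t,q)^n .
  \]
  By Lemma~\ref{lem:growth} this tends to $0$ along a subsequence. So $\liminf_nS_n=0$ almost
  surely, by Fatou's lemma. By \eqref{eq:sandwich},
  \[
    \Lambda\setminus R\subset\pi(\Sigma\setminus E)\subset
    \bigcup_{k\ge1}\ \bigcap_{n\ge k}\ \bigcup_{\bi\in\Sigma_n\setminus W_n}f_\bi(\Lambda).
  \]
  For each $k$, the intersection has $\cH^t$-measure at most $(\diam\Lambda)^t\liminf_nS_n=0$.
\end{proof}

\section{Lower bound for all \texorpdfstring{$\alpha$}{alpha}}\label{sec:lower}

Let $A_1,\dots,A_b$ be subsets of $\Sigma_m$, which we call \emph{bins}. The \emph{fibre} over
$y\in\{1,\dots,b\}^\bbN$ is the set of infinite concatenations
\[
  A_y=A_{y_1}A_{y_2}A_{y_3}\cdots\subset\Sigma .
\]
We show that $E$ meets every fibre if the bins are heavy enough, and that a set meeting every fibre
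has large dimension. We then choose the bins.

\subsection{Covering the factor}

\begin{proposition}\label{prop:fibres}
  Suppose that $p(A_j)>e^{-\alpha m}$ for $j=1,\dots,b$. Then, almost surely, $E$ meets all the
  fibres $A_y$ simultaneously.
\end{proposition}

\begin{proof}
  Choose $\gamma\in(0,\alpha)$ with $p(A_j)\ge e^{-\gamma m}$ for all $j$. Fix $k\ge0$ and a word
  $\bi\in\Sigma_{mk}$. For $n>k$, consider the sets
  \begin{equation}\label{eq:columns}
    \bi A_{y_{k+1}}\cdots A_{y_n}\subset\Sigma_{mn},\qquad y_{k+1},\dots,y_n\in\{1,\dots,b\}.
  \end{equation}
  There are at most $b^n$ of them, and each has mass at least $p_\bi e^{-\gamma mn}$. By
  \eqref{eq:miss}, the probability that $W_{mn}$ misses at least one of them is at most
  \[
    b^n\exp\bigl(-p_\bi e^{-\gamma mn}L_{mn}\bigr).
  \]
  By Lemma~\ref{lem:growth}, $e^{-\gamma mn}L_{mn}$ grows exponentially along a subsequence, and
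  along it this bound tends to $0$. So almost surely there is an $n>k$ for which $W_{mn}$ meets all
  the sets \eqref{eq:columns}. As there are countably many words, almost every $\bo$ has this
  property for all $k$ and $\bi$ at once.

  Fix such an $\bo$, and let $y$ be arbitrary. By the property just proved, every word in
  $A_{y_1}\cdots A_{y_k}$ extends, for some $n>k$, to a word in
  $(A_{y_1}\cdots A_{y_n})\cap W_{mn}$. Start from the empty word and extend repeatedly. The
  resulting sequence lies in $A_y$, and it lies in $E$ by \eqref{eq:sandwich}.
\end{proof}

\subsection{Sets that meet every fibre}

\begin{lemma}\label{lem:transversal}
  Suppose that $b\ge2$, that the bins are pairwise disjoint, and that all words in
  $A=A_1\cup\dots\cup A_b$ have the same ratio $\rho$. If $X\subset\Sigma$ meets every fibre, then
  \[
    \dimh\pi(X)\ge\frac{\log b}{-\log\rho}.
  \]
\end{lemma}

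\begin{proof}
  Define $t$ by $\rho^t=1/b$. Cover $\pi(X)$ by countably many balls $B_k$ of radii
  $r_k\in(0,\rho]$. Since $X$ meets every fibre, the sets
  \[
    Y_k=\{y:\pi(A_y)\cap B_k\ne\emptyset\}
  \]
  cover $\{1,\dots,b\}^\bbN$.

  Fix $k$ and choose $n\ge1$ with $\rho^{n+1}<r_k\le\rho^n$. The words of $A^n$ have ratio exactly
  $\rho^n$, so they belong to $\Gamma_{\rho^n}$. By Lemma~\ref{lem:osc}, at most $C$ words
  $\bi\in A^n$ satisfy $f_\bi(\Lambda)\cap B_k\ne\emptyset$. Each of them lies in
  $A_{y_1}\cdots A_{y_n}$ for just one choice of $y_1,\dots,y_n$, because the bins are disjoint.
  Hence $Y_k$ is covered by at most $C$ cylinders of length $n$. For the uniform Bernoulli measure
  on $\{1,\dots,b\}^\bbN$, their total measure is at most
  \[
    Cb^{-n}=Cb\,\rho^{(n+1)t}\le Cb\,r_k^t.
  \]
  Summing over $k$ gives $\sum_kr_k^t\ge1/(Cb)$. Thus $\cH^t(\pi(X))>0$.
\end{proof}

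\subsection{Choice of the bins}

\begin{proposition}\label{prop:lower}
  Almost surely, $\dimh R\ge s(\alpha)$.
\end{proposition}

\begin{proof}
  Write $s=s(\alpha)>0$. Lemma~\ref{lem:tilt} with $I=[0,1]$ gives a probability vector $\nu$ for
  which the quantities \eqref{eq:hchiD} satisfy
  \begin{equation}\label{eq:key}
    h-D^+=s\chi .
  \end{equation}
  For each $m$, choose integers $m_i\ge0$ with sum $m$ and $|m_i-m\nu_i|\le1$. Let
  $T_m\subset\Sigma_m$ consist of the words in which each letter $i$ occurs exactly $m_i$ times.
  These words have a common ratio $\rho_m$ and a common mass $\theta_m$. As $m\to\infty$,
  \[
    \rho_m=e^{-m\chi+O(1)},\qquad \theta_m=e^{-m(\alpha+D)+O(1)},\qquad
    \#T_m=\frac{m!}{m_1!\cdots m_N!}=e^{mh+o(m)},
  \]
  the last by Stirling's formula. Put
  \[
    c_m=\lfloor e^{-\alpha m}/\theta_m\rfloor+1=e^{mD^++O(1)}.
  \]
  Any $c_m$ words of $T_m$ have total mass greater than $e^{-\alpha m}$. Choose, in any way,
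  $b_m=\lfloor\#T_m/c_m\rfloor$ disjoint bins in $T_m$ with $c_m$ words each. By \eqref{eq:key} and
  since $s\chi>0$, we have $b_m=e^{ms\chi+o(m)}$. Proposition~\ref{prop:fibres} and
  Lemma~\ref{lem:transversal} now show that, almost surely, for all large $m$,
  \[
    \dimh R\ge\frac{\log b_m}{-\log\rho_m}=\frac{ms\chi+o(m)}{m\chi+O(1)} .
  \]
  Let $m\to\infty$.
\end{proof}

\section{Lower bounds for the complement when
\texorpdfstring{$\alpha<\alpha_2$}{alpha < alpha2}}\label{sec:complement}

In this section $\alpha<\alpha_2$. We fix a letter $a$ with $p_a=p_{\min}$, so that
$p_ae^\alpha<1$.

\subsection{An uncovered point}

\begin{proposition}\label{prop:point}
  Almost surely, the fixed point $x$ of $f_a$ does not belong to $R$.
\end{proposition}

\begin{proof}
  The series $\sum_nK_np_a^n$ converges by Lemma~\ref{lem:growth}. By \eqref{eq:sandwich},
  \eqref{eq:hit} and the Borel--Cantelli lemma, almost surely $aaa\cdots\notin E$. This sequence is
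  the only coding of $x$. Indeed, another coding $\bj$ would yield infinitely many distinct codings
  $\bj,a\bj,aa\bj,\dots$, contrary to Lemma~\ref{lem:osc}.
\end{proof}

\subsection{The dimension of the uncovered set}

This subsection is needed only for Theorem~\ref{thm:comp}. Keeping only the term $i=a$ in
$Z(P_\alpha(q),q)=1$ gives
\[
  P_\alpha(q)\ge q\,\frac{\log(p_ae^\alpha)}{-\log\lambda_a}.
\]
So $P_\alpha(q)$ is positive for $q<0$ and tends to $\infty$ as $q\to-\infty$. Since also
$P_\alpha(0)=s_0>0$, the number $t(\alpha)$ is positive, and it is the minimum of $P_\alpha$ over
$(-\infty,0]$.

\begin{proposition}\label{prop:lowercomp}
  Almost surely, $\dimh(\Lambda\setminus R)\ge t(\alpha)$.
\end{proposition}

\begin{proof}
  Apply Lemma~\ref{lem:tilt} with $I=(-\infty,0]$. The supremum in that lemma is finite, so the
  resulting vector has $D\ge0$ and $h=t(\alpha)\chi$. Fix $0<t<t(\alpha)$. The function $D$ is
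  affine, and it is positive at the point mass on $a$. Moving the vector slightly towards that point
  mass, we get a vector $\nu$ with positive entries such that $D(\nu)>0$ and $h(\nu)>t\chi(\nu)$.
  Let $\bbP_\nu$ be its Bernoulli measure.

  By the strong law of large numbers and Lemma~\ref{lem:growth}, $\bbP_\nu$-almost every $\bi$
  satisfies $K_np_{\bi|_n}\le e^{-nD(\nu)+o(n)}$. For each such $\bi$, \eqref{eq:sandwich},
  \eqref{eq:hit} and the Borel--Cantelli lemma give $\bbP_p(\bi\in E)=0$. By Fubini's theorem,
  $\bbP_\nu(E)=0$ for almost every $\bo$. Fix such an $\bo$.

  Schief \cite{Sch94} proved that the open set $U$ in the open set condition can always be chosen to
  meet $\Lambda$. With this choice, $f_\bj(\Lambda)\subset U$ for some word $\bj$. This word occurs
  infinitely often in $\bbP_\nu$-almost every $\bi$, and then $\pi(\bi)\in f_{\bi|_n}(U)$ for all
  $n$. The open set $f_{\bi|_n}(U)$ is disjoint from $f_{\bi'}(\overline U)\supset f_{\bi'}(\Lambda)$
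  for every $\bi'\in\Sigma_n$ other than $\bi|_n$. So $\bi$ is the only coding of $\pi(\bi)$. We
  conclude that $\pi(\bi)\notin R$ for $\bbP_\nu$-almost every $\bi$.

  By the strong law again, $\nu_{\bi|_n}/\lambda_{\bi|_n}^t\to0$ for $\bbP_\nu$-almost every $\bi$.
  So there are a constant $c$ and a compact set $X\subset\pi^{-1}(\Lambda\setminus R)$ with
  $\bbP_\nu(X)>0$ such that $\nu_{\bi|_n}\le c\lambda_{\bi|_n}^t$ for all $\bi\in X$ and all $n$. By
  Lemma~\ref{lem:osc}, the measure $\pi_*(\bbP_\nu|_X)$ gives mass at most $Ccr^t$ to every ball of
  radius $r<1$. The mass distribution principle yields $\dimh(\Lambda\setminus R)\ge t$. Let
  $t\uparrow t(\alpha)$ along a sequence.
\end{proof}

\section{Completing the proofs}\label{sec:complete}

Both statements about Hausdorff measure come from the identities
\begin{equation}\label{eq:deriv}
  Z(s_0,0)=1\qquad\text{and}\qquad\frac{\partial Z}{\partial q}(s_0,0)=\alpha-\alpha_1 .
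\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  (a) If $t>s(\alpha)$, then $Z(t,q)<1$ for some $q\in[0,1]$. Applying Proposition~\ref{prop:upper}
  along a sequence $t\downarrow s(\alpha)$ gives $\dimh R\le s(\alpha)$ almost surely. The reverse
  inequality is Proposition~\ref{prop:lower}.

  (b) Since $\alpha>\alpha_1$, \eqref{eq:deriv} gives $Z(s_0,q)<1$ for some $q<0$. Hence
  $\cH^{s_0}(\Lambda\setminus R)=0$ almost surely, by Proposition~\ref{prop:uppercomp}. Since
  $\alpha<\alpha_2$, Proposition~\ref{prop:point} shows that $R\ne\Lambda$ almost surely.

  (c) Since $p_j>e^{-\alpha}$ for all $j$, Proposition~\ref{prop:fibres} applies with $m=1$, $b=N$
  and $A_j=\{j\}$. The fibres are the single points of $\Sigma$, so $E=\Sigma$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
  If $t>t(\alpha)$, then $Z(t,q)<1$ for some $q<0$. The dimension formula therefore follows from
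  Propositions~\ref{prop:uppercomp} and~\ref{prop:lowercomp}. If $\alpha<\alpha_1$, then
  \eqref{eq:deriv} gives $Z(s_0,q)<1$ for some $q\in(0,1]$, and so $\cH^{s_0}(R)=0$ almost surely by
  Proposition~\ref{prop:upper}.
\end{proof}

\begin{remark}\label{rem:endpoint}
  Theorem~\ref{thm:comp} does not extend to $\alpha=\alpha_2$. Take $p_i=1/N$ and
  $\ell(k)=\min\{n\ge1:n^3N^n\ge k\}$. Then $\alpha=\log N=\alpha_2$ and $P_\alpha\equiv s_0$, so
  $t(\alpha)=s_0>0$. On the other hand $L_n=n^2N^n$, and \eqref{eq:miss} gives
  $\bbP_p(W_n\ne\Sigma_n)\le N^ne^{-n^2}$. By the Borel--Cantelli lemma and \eqref{eq:sandwich}, the
  set $\Lambda\setminus R$ is almost surely empty.
\end{remark}

\end{document}
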